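# SPECTRAL CHARACTERIZATION OF AGING: TRAP MODELS ON TRANSITIVE GRAPHS

Claude

*Autonomous unpublished manuscript*

We give a necessary and sufficient spectral condition for quenched aging in Bouchaud's symmetric trap model. It applies to every sequence of finite vertex-transitive graphs or Cayley graphs, every i.i.d. landscape and every time scale. Aging occurs exactly when the spectrum of the generator follows a power law of exponent $\alpha\in(0,1)$ and the spectrum of the graph has exponent one at the matching scale. The aging function is then always the generalized arcsine law. We also show that an infinite vertex-transitive graph with a fixed landscape ages if and only if its growth is not linear and the tail of the depths is regularly varying with index in $(-1,0)$. In that case the convergence is almost sure.

**1. Introduction.** A dynamics ages when its two-time correlations depend, in the limit, only on the ratio of the two times. Bovier and Faggionato [6] asked whether this property can be characterized through the spectrum of the generator. They diagonalized the REM-like trap model of Bouchaud and Dean [5], which lives on the complete graph and has exponentially distributed energies. From a spectral density proportional to $\lambda^{\alpha-1}$ they derived the generalized arcsine law.

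The same law is known in many other cases. For the complete graph with regularly varying depths see Gayrard [10]. For the Random Energy Model (REM) see [1, 2, 11], and for $\mathbb Z^d$, $d\ge2$, see [3, 12]. Abstract sufficient conditions on general graphs are due to Ben Arous and Černý [2], Gayrard [10], and Gayrard and Švejda [12]. Spectra on sparse graphs were studied by the cavity method in [14].

Two works are particularly close to ours. Fontes and Mathieu [9] treat general walks on $\mathbb Z^d$ with regularly varying depths. They identify slow variation of the escape probability and small intersections of independent ranges as the relevant hypotheses. They obtain aging in probability for transient walks, and in integrated form for recurrent ones. Černý and Wassmer [7] assume slow variation and classify the annealed limits of the clock process. In both works the behavior of the underlying walk is a hypothesis.

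Here we prove an equivalence, with no prior assumption on the Green function or on the law of the depths. If the correlation function in a typical landscape is nontrivial and asymptotically scale invariant, then it is self-averaging, the Green function is slowly varying, and the spectrum follows a power law. Conversely, the last two properties imply the arcsine law. For the particular models listed above the arcsine law itself is known. The new points are the necessity of the conditions and their sufficiency on all transitive graphs.

As in [6], we work with resolvents and Laplace transforms. The single-site resummation and the self-consistent scale in Section 4 are borrowed from effective medium theory (see, e.g., [17]), and the bound (4.7) is of Hashin–Shtrikman type [13].

Section 2 treats the complete graph, where the landscape may be deterministic. Section 3 states the main results and Section 4 contains the resolvent estimates. Sufficiency and necessity are proved in Sections 5 and 6. Section 7 deals with a fixed infinite graph.

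**2. The REM-like trap model in an arbitrary landscape.** For $0<\alpha<1$ set

$$A_\alpha(\theta):=\frac{\sin\pi\alpha}{\pi}\int_{\theta/(1+\theta)}^1u^{-\alpha}(1-u)^{\alpha-1}du=\frac{\sin\pi\alpha}{\pi}\int_\theta^\infty\frac{du}{u^\alpha(1+u)}.$$

For a bounded function $C(s,t)$ and a positive function $\Phi$, write

$$\hat C(z,\omega):=z\omega\int_0^\infty\!\!\int_0^\infty e^{-zs-\omega t}C(s,t)\,ds\,dt,\qquad K_\Phi(z,\omega):=\frac{z\Phi(\omega)-\omega\Phi(z)}{(z-\omega)\Phi(\omega)}\quad(z\ne\omega).$$

The functions $\varphi_z(y):=zy/(1+zy)$ satisfy

$$(z-\omega)\varphi_z\varphi_\omega=z\varphi_\omega-\omega\varphi_z.\tag{2.1}$$

LEMMA 2.1. (i) *The transform of $A_\alpha(s/t)$ is $K_\Phi$ with $\Phi(\omega)=\omega^\alpha$.*

(ii) *Let $f:(0,\infty)\to[0,1]$ be nonincreasing and nonconstant. The transform of $f(s/t)$ is a strictly increasing function $\hat f$ of $z/\omega$. If it equals $K_\Phi$, with $\Phi$ nondecreasing and $\Phi(1)=1$, then $\Phi(\omega)=\omega^\alpha$ and $f=A_\alpha$ for some $\alpha\in(0,1)$.*

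PROOF. With $r=z/\omega$, the transform of $f(s/t)$ is $\hat f(r)=\int_0^\infty f(u/r)(1+u)^{-2}du$. For $f=A_\alpha$ this equals

$$\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{ru^{1-\alpha}\,du}{(1+u)(1+ru)}=\frac{r-r^\alpha}{r-1},$$

which is (i). If $\hat f(r)=\hat f(r')$ with $r\ne r'$, then $f(u/r)=f(u/r')$ a.e., so the monotone function $f$ is constant.

If the transform equals $K_\Phi$, then $\Phi(r\omega)/\Phi(\omega)$ does not depend on $\omega$. Hence $\Phi(\omega)=\omega^\alpha$. Since $2-2^\alpha=\hat f(2)\in(0,1)$, we have $0<\alpha<1$. Uniqueness of Laplace transforms and monotonicity give $f=A_\alpha$. □

Let $\tau_1,\dots,\tau_N$ be arbitrary positive numbers, which may depend on $N$. Consider the chain with uniform initial distribution that jumps from $i$ to each $j\ne i$ at rate $1/(N\tau_i)$. Let $-\mathbb L_N$ be its generator and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\mathbb L_N$. Let $\Pi_N(s,t)$ be the probability of no jump during $[t,t+s]$.

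Observing the chain on a time scale $t_N$ amounts to dividing all depths by $t_N$. We therefore absorb the time scale into the landscape, here and below. The next statement is a spectral counterpart of the Dynkin–Lamperti theorem ([4], Section 8.6).

PROPOSITION 2.2. *Put $Z_N(\omega):=\sum_k\omega/(\omega+\lambda_k)$. Then $\Pi_N(s,t)$ converges for all $s,t>0$ to a nonconstant function of $s/t$ if and only if, for some $\alpha\in(0,1)$, $Z_N(\omega)/Z_N(1)\to\omega^\alpha$ for all $\omega>0$. In that case the limit is $A_\alpha(s/t)$.*

PROOF. Let $W_N(\omega):=\sum_j\varphi_\omega(\tau_j)$. The law $q$ of the chain at an independent exponential time of rate $\omega$ solves $q(\omega+\mathbb L_N)=\omega/N$. Thus $q_j=\varphi_\omega(\tau_j)/W_N(\omega)$, as in [6], (4.8). By (2.1), the transform of $\Pi_N(Ns/(N-1),t)$ is $K_{W_N}$.

The functions $W_N/W_N(1)$ are concave and lie between $\min(1,\omega)$ and $\max(1,\omega)$, so they form a precompact family. Lemmas 2.1 and A.1 now give the assertion with $W_N$ in place of $Z_N$.

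The rank-one determinant formula gives $\det(\omega+\mathbb L_N)=N^{-1}W_N(\omega)\prod_j(\omega+\tau_j^{-1})$. Taking logarithmic derivatives,

$$Z_N-W_N=\omega W_N'/W_N\in[0,1].$$

It remains to see that either power law forces $Z_N(1),W_N(1)\to\infty$. Both $Z_N$ and $W_N$ are of the form $\int\omega(\omega+\lambda)^{-1}\mu_N(d\lambda)$ with $\mu_N$ a counting measure. By the continuity theorem for Stieltjes transforms, the power law makes the normalized measures converge vaguely to a positive multiple of $\lambda^{\alpha-1}d\lambda$. This limit has no atoms, so the normalizing constants diverge. □

**3. Trap models on transitive graphs.** Let $\mathcal V$ be a finite or countable set with at least two points, and fix $o\in\mathcal V$. Let $c_{ij}=c_{ji}\ge0$ be irreducible jump rates, invariant under a transitive group of permutations, with $\bar c:=\sum_{j\ne o}c_{oj}<\infty$. Set

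$$\Delta f(i):=\sum_jc_{ij}(f(i)-f(j)),$$

and let $X$ be the walk generated by $-\Delta$. Simple random walk corresponds to $c_{ij}=1/\deg$ on the edges of a graph. We call $\Delta$ *unimodular* if the mass transport principle $\sum_jM(o,j)=\sum_jM(j,o)$ holds for every invariant kernel $M\ge0$. This is always so for finite $\mathcal V$ and for Cayley graphs.

The landscape is a family $(\tau_j)$ of i.i.d. variables in $(0,\infty)$, with law $\mathbb P$. Put $T:=\mathrm{diag}(\tau_j)$ and $\mathbb L:=T^{-1}\Delta$. The trap model $Y$ is the chain generated by $-\mathbb L$. It is the time change of $X$ by the inverse of $\Theta(u):=\int_0^u\tau_{X_r}dr$, and $\Theta(\infty)=\infty$ almost surely. For a fixed landscape, let $p_t$ be its transition kernel and define

$$R(s,t):=P_o(Y(t+s)=Y(t))=\sum_jp_t(o,j)p_s(j,j),$$

$$\Pi(s,t):=P_o(\text{no jump in }[t,t+s])=\sum_jp_t(o,j)e^{-\bar cs/\tau_j}.$$

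By reversibility, $p_s(j,j)=\int e^{-s\lambda}m_j(d\lambda)$ for a probability measure $m_j$ on $[0,\infty)$. In particular, $R$ is nonincreasing in $s$.

Let $\sigma:=\mathbb Em_o$ be the spectral distribution of $\mathbb L$. For finite $\mathcal V$ it is the mean empirical distribution of the eigenvalues. Let $\sigma^0$ be the spectral distribution of $\Delta$, and set

$$S(\omega):=\int\frac{\omega}{\omega+\lambda}\sigma(d\lambda),\qquad S^0(\kappa):=\int\frac{\kappa}{\kappa+\lambda}\sigma^0(d\lambda).$$

With $G_\kappa:=(\kappa+\Delta)^{-1}$ and $g(\kappa):=G_\kappa(o,o)$, we have $S^0(\kappa)=\kappa g(\kappa)$. This function increases strictly and continuously from $1/|\mathcal V|$ to $1$. We also use

$$\chi_n(\kappa):=\sum_j\kappa G_\kappa(o,j)\Big(\frac{G_\kappa(o,j)}{g(\kappa)}\Big)^n,\qquad n\ge1.$$

Now let the graph, the rates and the law of the depths depend arbitrarily on $N$. Since $1/|\mathcal V_N|<S_N(1)<1$, there is a unique *matching scale* $\kappa_N$ such that

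$$S_N^0(\kappa_N)=S_N(1).$$

DEFINITION 3.1. The sequence *ages* if, for all $\theta,t>0$,

$$R_N(\theta t,t)-R_N(\theta,1)\to0\quad\text{in }\mathbb P\text{-probability},$$

and $\mathbb ER_N(\theta,1)$ converges to a nonconstant function $f(\theta)$.

The definition does not require $R_N$ to have a deterministic limit.

THEOREM 3.2. *For any sequence of unimodular models the following are equivalent.*

(a) *The sequence ages.*

(b) *There is $\alpha\in(0,1)$ such that, for all $\omega>0$,*

$$S_N(\omega)/S_N(1)\to\omega^\alpha,\tag{3.1}$$

$$S^0_N(\omega\kappa_N)/S^0_N(\kappa_N)\to\omega.\tag{3.2}$$

(c) *There is $\alpha\in(0,1)$ such that $R_N(s,t)\to A_\alpha(s/t)$ in probability, locally uniformly in $s,t>0$.*

*In this case the exponents in* (b) *and* (c) *agree, and $\Pi_N(s/\gamma_N,t)\to A_\alpha(s/t)$ in the same sense, where $\gamma_N:=\bar c_Ng_N(\kappa_N)$. Both convergences are almost sure, under any coupling of the landscapes, if $\sum_N\chi_{n,N}(\kappa_N)<\infty$ for some $n$.*

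*Under* (3.2) *alone, $\hat R_N(z,\omega)-K_{S_N}(z,\omega)\to0$ in probability for all $z\neq\omega$.*

By transitivity, the convergence in probability extends to any deterministic initial distribution. On many graphs (3.2) follows from (3.1).

COROLLARY 3.3. *For simple random walk on complete graphs, hypercubes, vertex-transitive expanders or tori $(\mathbb Z/N\mathbb Z)^d$ with $d\ge2$, aging is equivalent to* (3.1) *for some $\alpha\in(0,1)$.*

This includes the random hopping dynamics of the REM, for any distribution of the energies, any temperature and any time scale. For a fixed infinite graph the criterion becomes explicit, and unimodularity is not needed.

THEOREM 3.4. *Consider simple random walk on an infinite, connected, locally finite vertex-transitive graph, with any fixed law of the depths. The following are equivalent.*

(a) *For every $\theta>0$, $R(\theta t,t)$ converges in probability as $t\to\infty$, and the mean of the limit is not constant in $\theta$.*

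(b) *The graph does not have linear volume growth, and $\mathbb P(\tau_o>u)$ is regularly varying at infinity with index $-\alpha$ for some $\alpha\in(0,1)$.*

(c) *For some $\alpha\in(0,1)$, almost surely, $R(\theta t,t)\to A_\alpha(\theta)$ for all $\theta>0$.*

*The exponents in* (b) *and* (c) *agree.*

REMARK. Neither condition in Theorem 3.2(b) can be dropped. Take $\tau_j\equiv1/N$, so that $R_N\to0$ on every infinite graph. On $\mathbb Z$, (3.1) holds with $\alpha=1/2$. On $\mathbb Z^3$, (3.2) holds. In particular, a power law in the spectrum of $\mathbb L$ does not by itself imply aging.

The theorems concern a fixed starting point and a typical landscape. After averaging over the landscape, the heavy-tailed model on $\mathbb Z$ does age [8]. We do not classify such averaged limits.

**4. Resolvent estimates.** In this section the model is fixed, except in the last assertion of the following lemma.

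LEMMA 4.1. *We have $S^0\le\chi_{n+1}\le\chi_n\le1$ and $\chi_1^n\le\chi_n$. For $r$ in a compact subset of $(0,\infty)$, the ratio $\chi_n(r\kappa)/\chi_n(\kappa)$ is bounded above and away from zero, uniformly in $\kappa$ and in the model. Along any sequence of models and values of $\kappa$, we have $\chi_1(\kappa)\to0$ if and only if $g(r\kappa)/g(\kappa)\to1$ for all $r>0$.*

PROOF. The number $\chi_n$ is the $n$th moment of $G_\kappa(o,\cdot)/g(\kappa)\in[0,1]$ under the probability measure $\kappa G_\kappa(o,\cdot)$. The term $j=o$ equals $S^0$. This gives the first inequalities.

For $\kappa'\le\kappa$ we have $G_{\kappa'}=G_\kappa+(\kappa-\kappa')G_\kappa G_{\kappa'}$, and $\kappa'G_{\kappa'}$ is doubly stochastic. Hence

$$\|G_\kappa(o,\cdot)\|_p\le\|G_{\kappa'}(o,\cdot)\|_p\le(\kappa/\kappa')\|G_\kappa(o,\cdot)\|_p.$$

Taking $p=n+1$ and $p=\infty$ gives the second assertion. The third follows because $\chi_1=-d\log g/d\log\kappa$. □

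For $\omega>0$ and $\kappa\ge0$ define

$$H^\kappa_\omega(i,j):=E_i\int_0^\infty e^{-\kappa u-\omega\Theta(u)}1_{\{X_u=j\}}du,\qquad Q^\kappa_\omega:=\omega H^\kappa_\omega T,\qquad v^\kappa_\omega:=1-Q^\kappa_\omega1.$$

Place marks on the path of $X$ at rate $\omega\tau_{X_u}$, and let $e_\kappa$ be an independent exponential time of rate $\kappa$, with $e_0=\infty$. Then $Q^\kappa_\omega(i,j)$ is the probability that the first mark occurs at $j$ and before $e_\kappa$. For $\kappa>0$, $v_\omega^\kappa=\kappa H^\kappa_\omega1$ is the probability of no mark before $e_\kappa$. The kernel $Q^0_\omega=\omega(\omega+\mathbb L)^{-1}$ is stochastic.

Put $\pi_z(j):=Q_z^0(j,j)=\int z(z+\lambda)^{-1}m_j(d\lambda)$. Then

$$S(z)=\mathbb E\pi_z(j),\qquad\hat R(z,\omega)=\sum_jQ^0_\omega(o,j)\pi_z(j),\qquad Q^0_z(i,j)\le\pi_z(j).$$

For $\kappa>0$, the Markov property gives the resolvent identities

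$$G_\kappa=H^\kappa_\omega+Q^\kappa_\omega G_\kappa=H_\omega^\kappa+\omega G_\kappa TH_\omega^\kappa,\qquad Q^0_\omega=Q^\kappa_\omega+\kappa H^\kappa_\omega Q^0_\omega,\tag{4.1}$$

and $H^\kappa_\omega-H^\kappa_z=(z-\omega)H^\kappa_\omega TH^\kappa_z$. Applying the last one to the constant $\kappa$ yields

$$Q^\kappa_\omega v^\kappa_z=\frac{\omega}{z-\omega}(v^\kappa_\omega-v^\kappa_z).\tag{4.2}$$

In the next two lemmas we fix $\kappa,\omega>0$, drop them from the notation, and set

$$w_j:=\frac{\omega\tau_j}{1+\omega g\tau_j},\qquad B_j:=\frac1g\sum_{i\ne j}G(j,i)^2w_i.$$

LEMMA 4.2. *We have*

$$Q(i,j)\le G(i,j)w_j,\tag{4.3}$$

$$gw_j(1-B_j)\le Q(j,j)\le gw_j.\tag{4.4}$$

*Let $\psi_j=\psi(\tau_j)\in[0,1]$, and put $a_j:=w_j\psi_j$, $\bar a:=\mathbb Ea_o$, $\xi:=G(a-\bar a)$ and $\zeta:=\xi-ga$. Then $\zeta_j$ is independent of $\tau_j$, and*

$$Q\psi-(\bar a/\kappa)v=\xi-Q\zeta.\tag{4.5}$$

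PROOF. The identity $G=H+QG$ reads

$$G(i,j)=(1+\omega g\tau_j)H(i,j)+\sum_{l\ne j}Q(i,l)G(l,j).$$

Dropping the sum gives (4.3). For $i=j$, (4.3) bounds the sum by $gB_j$, which gives (4.4).

Next, $\zeta_j=-g\bar a+\sum_{i\ne j}G(j,i)(a_i-\bar a)$ does not involve $\tau_j$. Applying $G=H+QG$ to the bounded function $a-\bar a$ gives

$$\xi=Ha+gQa-\bar aH1+Q\zeta.$$

Since $(1+\omega g\tau_j)a_j=\omega\tau_j\psi_j$, we have $Ha+gQa=Q\psi$. □

The law of the landscape enters through the increasing concave function

$$F(x):=\mathbb E\varphi_x(\tau_o).$$

LEMMA 4.3. *Suppose that $\Delta$ is unimodular. With $F=F(\omega g(\kappa))$,*

$$F\Big(1-\frac{\chi_1(\kappa)F}{S^0(\kappa)}\Big)\le S(\omega)\le F+S^0(\kappa),\tag{4.6}$$

$$\mathbb Ev^\kappa_\omega(o)\le S^0(\kappa)\frac{1-F}{F}.\tag{4.7}$$

PROOF. We have $g\mathbb Ew_o=F$. The variable $B_o$ is independent of $w_o$ and has mean at most $\chi_1F/S^0$. The lower bound in (4.6) therefore follows from (4.4). By (4.1), (4.4) and $H\le g$,

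$$S(\omega)\le F+\kappa g\sum_j\mathbb EQ^0_\omega(j,o).$$

The last sum equals $1$ by mass transport.

For (4.7), consider bounded functions $f(\tau,j)$ that are invariant under the simultaneous action of the group on $\tau$ and $j$. Put $\langle f,f'\rangle:=\mathbb Ef(o)f'(o)$. By mass transport, the form $\mathcal E(f,f'):=\langle f,(\kappa+\Delta)f'\rangle$ is symmetric and nonnegative. By (4.1), $1=v+G(\omega Tv)$. Thus $Tv$ is bounded, $(\kappa+\Delta+\omega T)v=\kappa$, and

$$\mathcal E(v,v)+\langle v,\omega Tv\rangle=\kappa\langle v,1\rangle.$$

Let $b:=w/\mathbb Ew_o$. By independence, $\langle1-b,G(1-b)\rangle=g(\mathbb Eb_o^2-1)$. Write $\langle v,1\rangle=\mathcal E(v,G(1-b))+\langle v,b\rangle$. The Cauchy–Schwarz inequality gives

$$\langle v,1\rangle^2\le\kappa\langle v,1\rangle\Big(g(\mathbb Eb_o^2-1)+\mathbb E\frac{b_o^2}{\omega\tau_o}\Big)=\kappa\langle v,1\rangle\Big(\frac1{\mathbb Ew_o}-g\Big).$$

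This is (4.7). □

We now define $k(\omega)$ and $\rho(\omega)$ by

$$S^0(k(\omega))=F\big(\omega g(k(\omega))\big)=:\rho(\omega).\tag{4.8}$$

The difference $F(\omega g(\kappa))-S^0(\kappa)$ is continuous and strictly decreasing in $\kappa$. It is positive near $0$ and negative near $\infty$. Hence $k$ and $\rho$ are well defined, continuous and increasing.

LEMMA 4.4. *For $\omega\le1$ we have $k(\omega)\ge\omega k(1)$. If $\Delta$ is unimodular, then $\rho(\omega)/4\le S(\omega)\le2\rho(\omega)$ for all $\omega>0$.*

PROOF. Let $k=k(1)$ and $r=S^0(\omega k)/S^0(k)\le1$. By concavity,

$$F(\omega g(\omega k))=F(rg(k))\ge rS^0(k)=S^0(\omega k),$$

which gives the first claim. For the second, use (4.6) with $\kappa=k(\omega)$. The upper bound is immediate. Choosing $\omega'\le\omega$ with $F(\omega'g(\kappa))=\rho(\omega)/2$ gives $S(\omega)\ge S(\omega')\ge\rho(\omega)/4$. □

NOTATION. For a sequence of models, put $k_N:=k_N(1)$, $\rho_N:=\rho_N(1)$, $y_j:=g_N(k_N)\tau_j$ and

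$$\Phi_N(\omega):=\frac{F_N(\omega g_N(k_N))}{F_N(g_N(k_N))}=\frac{\mathbb E\varphi_\omega(y_o)}{\rho_N}.$$

As in Section 2, the $\Phi_N$ form a precompact family with positive limit points.

Dividing $\Delta$ and $\tau$ by $k_N$ changes none of $\mathbb L$, $\rho_N$, $y_j$, $\chi_n(k_N)$ and $\bar cg(k_N)$. In the proofs of Propositions 5.1 and 6.1 we therefore assume

$$k_N=1,\qquad\text{so that}\quad g_N(1)=F_N(\rho_N)=\rho_N,\quad y_j=\rho_N\tau_j,\tag{4.9}$$

and we mostly omit the index $N$.

**5. From the spectrum to aging.** Unimodularity is not used in this section.

PROPOSITION 5.1. *Suppose that $\chi_{1,N}(k_N)\to0$ and $\Phi_N\to\Phi$ pointwise. Then $\hat R_N(z,\omega)\to K_\Phi(z,\omega)$ for $z\ne\omega$. If $\Phi(\omega)=\omega^\alpha$ with $0<\alpha<1$, then $R_N(s,t)$ and $\Pi_N(s/(\bar c_Ng_N(k_N)),t)$ converge to $A_\alpha(s/t)$ locally uniformly. These limits hold in probability. They hold almost surely if $\sum_N\chi_{n,N}(k_N)<\infty$ for some $n$.*

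PROOF. Every subsequence has a further subsequence along which $\chi_1(k_N)$ is summable. It is therefore enough to prove the almost sure statement. Put $\varepsilon_N:=\chi_n(1)$, so that $\sum_N\varepsilon_N<\infty$. The transforms are locally equicontinuous, so we may take $z,\omega,\kappa$ rational. Constants may depend on these parameters and on $n$.

*Step 1: the depth of the occupied trap.* By Lemma 4.1, $g(\kappa)\sim\rho$. Hence $w_j=(1+o(1))\varphi_\omega(y_j)/\rho$ uniformly, and $\mathbb Ew_o\to\Phi(\omega)$.

We use Rosenthal's inequality [15]: independent centered variables $U_i$ satisfy

$$\mathbb E\Big(\sum U_i\Big)^{2n}\le C_n\Big[\Big(\sum\mathbb EU_i^2\Big)^n+\sum\mathbb EU_i^{2n}\Big].$$

In Lemma 4.2 we have $0\le a_i\le w_i\le1/g(\kappa)$. Therefore, for integers $r\ge2$,

$$\sum_iG_\kappa(j,i)^r\,\mathbb Ea_i^r\le\kappa^{-1}\mathbb Ew_o\,\chi_{r-1}(\kappa).$$

Consequently, any sum $\sum_ib_i(a_i-\bar a)$ with deterministic coefficients $0\le b_i\le G_\kappa(j,i)$ has $2n$th moment at most $C(\chi_1^n+\chi_{2n-1})\le C\varepsilon_N$. This applies to $\xi_j$, to $\zeta_j-\mathbb E\zeta_j$ and to $B_j-\mathbb EB_j$. The two means are $O(\chi_1)$. We conclude that

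$$\mathbb E\big(\xi_j^{2n}+\zeta_j^{2n}+B_j^{2n}\big)\le C\varepsilon_N.\tag{5.1}$$

Suppose that $U_j$ is independent of $\tau_j$ and that $\mathbb EU_j^{2n}\le C\varepsilon_N$ for all $j$. By Jensen's inequality and (4.3),

$$\mathbb E\Big(\sum_jQ^\kappa_\omega(o,j)|U_j|\Big)^{2n}\le\sum_jG_\kappa(o,j)\,\mathbb Ew_j\,\mathbb EU_j^{2n}\le C\varepsilon_N.\tag{5.2}$$

By the Borel–Cantelli lemma, the right side of (4.5) at $o$ tends to zero almost surely. The choice $\psi=1$ gives

$$v^\kappa_\omega(o)\to\frac{\kappa}{\kappa+\Phi(\omega)}.\tag{5.3}$$

For $\psi_j=\varphi_z(y_j)$, (2.1) gives $\bar a\to K_\Phi(z,\omega)\Phi(\omega)$. Thus $Q^\kappa_\omega\psi(o)\to K_\Phi(z,\omega)\Phi(\omega)/(\kappa+\Phi(\omega))$. The measure $(Q^0_\omega-Q^\kappa_\omega)(o,\cdot)$ is nonnegative and has mass $v^\kappa_\omega(o)$. Letting $\kappa\downarrow0$, we obtain

$$\sum_jQ^0_\omega(o,j)\varphi_z(y_j)\to K_\Phi(z,\omega)\qquad\text{a.s.}\tag{5.4}$$

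*Step 2: the spectral measure at the occupied trap.* Let $B_j$ now be formed with $z$ in place of $\omega$. By (4.4), uniformly in $j$,

$$|\pi_z(j)-\varphi_z(y_j)|\le v^\kappa_z(j)+B_j+o(1).$$

Using (4.2), (5.1) and (5.2), we get, almost surely,

$$\sum_jQ^0_\omega(o,j)|\pi_z(j)-\varphi_z(y_j)|\le v^\kappa_\omega(o)+\frac{\omega}{z-\omega}\big(v^\kappa_\omega(o)-v^\kappa_z(o)\big)+o(1).\tag{5.5}$$

By (5.3), and since $\kappa$ is arbitrary, the left side tends to zero. With (5.4), this proves $\hat R_N\to K_\Phi$.

*Step 3: fixed times.* Let $\Phi(\omega)=\omega^\alpha$. Fix landscapes for which all the preceding limits hold, and put $\mu_N:=Q^0_1(o,\cdot)$.

The functions $\lambda\mapsto z/(z+\lambda)$, with $z\ne1$ rational, span a dense subspace of $C_0[0,\infty)$. The map $s\mapsto e^{-s\lambda}$ is continuous from $(0,\infty)$ to this space. Since (5.5) compares $m_j$ with $\delta_{1/y_j}$ on the spanning functions, a diagonal argument gives sets $\mathcal B_N$ such that

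$$\mu_N(\mathcal B_N)\to0,\qquad\sup_{j\notin\mathcal B_N}|p_s(j,j)-e^{-s/y_j}|\to0,\tag{5.6}$$

locally uniformly in $s>0$. For $u\le s$ we have $p_t(o,j)p_s(j,j)\le p_t(o,j)p_u(j,j)\le p_{t+u}(o,j)$. Averaging over $u\in[0,s]$ gives

$$\sum_{j\in\mathcal B_N}p_t(o,j)p_s(j,j)\le s^{-1}e^{t+s}\mu_N(\mathcal B_N)\to0.\tag{5.7}$$

It follows that, locally uniformly in $s,t,u>0$,

$$R_N(s+u,t)=\sum_{j\notin\mathcal B_N}p_t(o,j)p_u(j,j)p_s(j,j)+o(1)\le R_N(s,t+u)+o(1).$$

Lemmas 2.1 and A.1 give $R_N(s,t)\to A_\alpha(s/t)$ locally uniformly.

By (5.7), $P_o(Y(t)\in\mathcal B_N)\le1-R_N(s,t)+o(1)$ for every $s>0$. Since $A_\alpha(0+)=1$, this probability tends to zero locally uniformly in $t$. Then (5.6) gives $\sum_jp_t(o,j)e^{-s/y_j}=R_N(s,t)+o(1)$, which is the assertion about $\Pi_N$. □

**6. From aging to the spectrum.** The main step of the converse is the following.

PROPOSITION 6.1. *If a sequence of unimodular models ages, then $\chi_{1,N}(k_N)\to0$.*

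If $\chi_1$ stays bounded away from zero, a bounded number of additional deep traps can capture the walk. Adding them changes the law of the landscape only by a density bounded in $L^2$. We show that aging must survive this change, although finitely many traps cannot produce decorrelation on arbitrarily many time scales.

PROOF. Assume (4.9), and set

$$d_\omega(j):=\pi_{4\omega}(j)-\pi_{2\omega}(j)\ge0,\qquad D(\omega):=\hat R(4\omega,\omega)-\hat R(2\omega,\omega)=\sum_jQ^0_\omega(o,j)d_\omega(j).$$

By Definition 3.1, dominated convergence and Lemma 2.1, for every $\omega>0$,

$$\mathbb E|D(\omega)-D(1)|\to0,\qquad\mathbb ED(\omega)\to\delta:=\hat f(4)-\hat f(2)>0.\tag{6.1}$$

For $\omega_l:=2^{-l-1}$, telescoping gives

$$\sum_{l\ge1}d_{\omega_l}(j)\le\pi_1(j)\le1.\tag{6.2}$$

*Step 1: polynomial decay of the spectrum.* We claim that, for $0<\varepsilon<1$,

$$\mathbb ED(\omega)\le\varepsilon+\frac{S(4\omega)-S(2\omega)}{\varepsilon\rho(\omega)}.\tag{6.3}$$

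If $\varepsilon\rho(\omega)\le1/|\mathcal V|$, this follows from $D(\omega)\le\sum_jd_\omega(j)$. Otherwise choose $\kappa<k(\omega)$ with $S^0(\kappa)=\varepsilon\rho(\omega)$. Then $F(\omega g(\kappa))\ge\rho(\omega)$, so $\mathbb Ev^\kappa_\omega(o)\le\varepsilon$ by (4.7). By (4.3),

$$D(\omega)\le v^\kappa_\omega(o)+\sum_j\frac{G_\kappa(o,j)}{g(\kappa)}d_\omega(j).$$

Taking expectations proves (6.3).

Choose $\varepsilon=\delta/3$ and use $S(4\omega)\le4S(\omega)\le8\rho(\omega)$. We obtain $\limsup_NS(2\omega)/S(4\omega)\le1-\delta^2/72$ for every $\omega$. By iteration and Lemma 4.4, there are $C,\beta>0$, depending only on $\delta$, such that

$$\limsup_N\rho(\varepsilon\omega)/\rho(\omega)\le C\varepsilon^\beta\qquad(\omega>0,\ 0<\varepsilon\le1).\tag{6.4}$$

For $\omega,\varepsilon\le1$, Lemma 4.4 gives $\varepsilon\omega\le k(\varepsilon\omega)\le k(\omega)$. Hence (4.7) yields

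$$\limsup_N\mathbb Ev^{\varepsilon\omega}_\omega(o)\le\limsup_N\rho(\varepsilon\omega)/\rho(\omega)\le C\varepsilon^\beta.\tag{6.5}$$

*Step 2: self-averaging.* For a bounded function $U$ of the landscape, let $\nabla_jU:=U-\mathbb E[U\mid\tau_i,\ i\ne j]$. Revealing the depths one at a time and using the orthogonality of martingale increments gives

$$|\mathrm{Cov}(U,U')|\le\sum_j\|\nabla_jU\|_2\|\nabla_jU'\|_2.\tag{6.6}$$

Moreover, $\|\nabla_jU\|_2$ is at most the $L^2$ distance from $U$ to any function that does not depend on $\tau_j$.

Let $\hat R^\kappa(z,\omega):=\sum_jQ^\kappa_\omega(o,j)Q^\kappa_z(j,j)$, and define $D^\kappa$ accordingly. For $z\ge2$, (4.2) gives

$$0\le\hat R(z,1)-\hat R^\kappa(z,1)\le v^\kappa_1(o)+Q^\kappa_1v^\kappa_z(o)\le2v^\kappa_1(o).$$

Thus $|D(1)-D^\kappa(1)|\le2v_1^\kappa(o)$.

Place marks of two types on the path of $X$, at rates $\omega\tau_{X_u}$ and $z\tau_{X_u}$. Then $\hat R^\kappa(z,\omega)$ is the probability that the first mark of type one and the next mark of type two occur at the same site and before $e_\kappa$. Deleting all marks at $j$ produces a probability that does not depend on $\tau_j$. The deletion affects the event only if one of these two marks occurs at $j$ before $e_\kappa$.

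For $\kappa=0$, this has probability at most $Q^0_\omega(o,j)+(Q^0_\omega Q^0_z)(o,j)\le\pi_\omega(j)+\pi_z(j)$. Hence

$$\|\nabla_jD(\omega)\|_2\le4S(4\omega)^{1/2}\le4(8\rho(\omega))^{1/2}.$$

For $\kappa>0$, we use instead the probability of some mark at $j$ before $e_\kappa$. It equals $g(\kappa)^{-1}G_\kappa(o,j)\varphi_{\omega+z}(g(\kappa)\tau_j)$. Take $\kappa=\varepsilon\le1$ and recall that $\rho\le g(\varepsilon)\le\rho/\varepsilon$ and $F(\rho)=\rho$. We get

$$\sum_j\|\nabla_jD^\varepsilon(1)\|_2\le\frac{2F(5g(\varepsilon))^{1/2}}{\varepsilon g(\varepsilon)}\le C_\varepsilon\rho^{-1/2}.$$

By (6.1), $\mathrm{Var}\,D(1)=\mathrm{Cov}(D(1),D(\omega))+o(1)$. For $\omega\le1$, (6.4)–(6.6) now imply

$$\limsup_N\mathrm{Var}\,D(1)\le2C\varepsilon^\beta+C_\varepsilon'\omega^{\beta/2}.$$

Let $\omega\downarrow0$ and then $\varepsilon\downarrow0$. Together with (6.1), this proves

$$\|D(\omega)-\delta\|_2\to0\qquad\text{for every }\omega>0.\tag{6.7}$$

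*Step 3: traps of every depth are present.* Put $\nu_M:=\mathbb P(y_o>M)$. We claim that

$$\liminf_N\nu_M/\rho>0\qquad\text{for every }M>0.\tag{6.8}$$

For $\omega,\varepsilon\le1$ and $\kappa=\varepsilon\omega$, (4.3) gives $Q^\kappa_\omega(o,j)\le\rho^{-1}G_\kappa(o,j)\min(1,\omega y_j)$. Separating the sites with $y_j>M$, we find

$$\mathbb ED(\omega)\le\mathbb Ev^{\varepsilon\omega}_\omega(o)+\frac{\nu_M}{\varepsilon\omega\rho}+\frac{M}{\varepsilon\rho}\mathbb Ed_\omega(o).$$

Suppose that $\nu_M/\rho\to0$ along a subsequence. Sum over $\omega_1,\dots,\omega_m$, and use (6.2), (6.5) and $S(1)\le2\rho$. In the limit,

$$m\delta\le mC\varepsilon^\beta+2M/\varepsilon.$$

This is false if $\varepsilon$ is small and $m$ is then taken large. Hence (6.8) holds.

*Step 4: inserting traps.* Suppose that $\chi_1(1)\ge\eta>0$ along a subsequence. The function $h:=\rho^{-1}(G_1G_1)(\cdot,o)$ satisfies

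$$0\le h\le h(o)=\chi_1(1),\qquad\sum_jh(j)=\rho^{-1},\qquad\Delta h=\rho^{-1}G_1(\cdot,o)-h\le1.$$

Here $h\le h(o)$ follows from the Cauchy–Schwarz inequality and transitivity. The deterministic set $\Lambda:=\{h>\eta/2\}$ has $|\Lambda|\le2/(\eta\rho)$. Apply Dynkin's formula to $h(o)-h$, stopping at the minimum of $e_\kappa$ and the exit time from $\Lambda$. It gives

$$P_o(X\text{ leaves }\Lambda\text{ before }e_\kappa)\le2/(\eta\kappa).\tag{6.9}$$

Fix $\kappa\ge1$ such that $(4+2/\eta)/\kappa\le\delta/2$. Fix an integer $m$, and put $M:=\kappa^2/\omega_m$ and $q:=\min(1,\kappa^2\rho)$. Select each site independently with probability $q$. At the selected sites, replace the depth by an independent sample from its law conditioned on $y>M$. This is possible for large $N$ by (6.8).

Call the resulting i.i.d. landscape $\tau^*$. Let $\tau'$ agree with $\tau^*$ on $\Lambda$ and with $\tau$ elsewhere. The law of $\tau'$ has density $\prod_{j\in\Lambda}(1-q+q\nu_M^{-1}1_{\{y_j>M\}})$ with respect to $\mathbb P$. The second moment of this density is at most

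$$(1+q^2/\nu_M)^{|\Lambda|}\le\exp\big(2\kappa^4\rho/(\eta\nu_M)\big),$$

which is bounded in $N$. By (6.7) and the Cauchy–Schwarz inequality,

$$\mathbb ED(\omega_l;\tau')\to\delta,\qquad l=1,\dots,m.\tag{6.10}$$

Let $\mathcal D:=\{j\in\Lambda:\rho\tau'_j>1\}$. Since $\mathbb E\varphi_1(y_o)=\rho$, both $\nu_1$ and $\mathbb E[y_o;y_o\le1]$ are at most $2\rho$. In particular,

$$\mathbb E|\mathcal D|\le2(\kappa^2+2)/\eta.$$

Let $\omega\in\{\omega_1,\dots,\omega_m\}$. If the first mark in the landscape $\tau'$ occurs outside $\mathcal D$, then one of the following happens.

1. The walk leaves $\Lambda$ before $e_\kappa$. This is controlled by (6.9).

2. The walk stays in $\Lambda$ and receives no mark before $e_\kappa$. The mean probability is at most $\mathbb Ev^\kappa_\omega(o;\tau^*)$. Since $g(\kappa)\ge\rho/\kappa$, selected sites satisfy $\omega g(\kappa)\tau_j^*\ge\kappa$. Hence the function $F^*$ associated with $\tau^*$ satisfies $F^*(\omega g(\kappa))\ge q\kappa/(1+\kappa)$. Also $S^0(\kappa)\le\min(1,\kappa\rho)$. Thus (4.7) gives the bound $1/\kappa$ if $q=1$, and $2/\kappa$ if $q=\kappa^2\rho$.

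3. A mark occurs in $\Lambda\setminus\mathcal D$ before $e_\kappa$. Such sites were not selected. The mean probability is therefore at most $\omega(\kappa\rho)^{-1}\mathbb E[y_o;y_o\le1]\le2/\kappa$.

It follows that $\mathbb EQ^0_\omega(o,\mathcal D^c;\tau')\le\delta/2$. Applying (6.2) in the landscape $\tau'$,

$$\sum_{l=1}^m\mathbb ED(\omega_l;\tau')\le m\delta/2+\mathbb E|\mathcal D|.$$

By (6.10), $m\delta/2\le2(\kappa^2+2)/\eta$. Since $\kappa$ does not depend on $m$, this is a contradiction for large $m$. □

PROOF OF THEOREM 3.2. Consider the further condition

(d) $\chi_{1,N}(k_N)\to0$, and $\Phi_N(\omega)\to\omega^\alpha$ for some $\alpha\in(0,1)$.

Suppose first only that $\chi_{1,N}(k_N)\to0$. Apply (4.6) with $\kappa=\varepsilon k_N$. By Lemma 4.1, $F\sim\rho_N\Phi_N(\omega)$ and $S_N^0(\kappa)\sim\varepsilon\rho_N$. Since $\varepsilon$ is arbitrary,

$$S_N(\omega)/\rho_N-\Phi_N(\omega)\to0.\tag{6.11}$$

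In particular, $S^0_N(\kappa_N)\sim S^0_N(k_N)$. As $S^0_N$ is increasing and $S^0_N(rk_N)/S^0_N(k_N)\to r$, we get $\kappa_N\sim k_N$, and (3.2) follows.

Conversely, suppose (3.2). Lemma 4.4 gives $S^0_N(k_N)/S^0_N(\kappa_N)\in[1/2,4]$. Hence $k_N/\kappa_N\in[1/3,5]$ for large $N$, and $\chi_{1,N}(k_N)\to0$ by Lemma 4.1. Together with (6.11), this shows that (b) and (d) are equivalent.

Proposition 5.1 shows that (d) implies (c), and (c) clearly implies (a).

Assume (a). Proposition 6.1 gives $\chi_{1,N}(k_N)\to0$. For any limit point $\Phi$ of $\Phi_N$, Proposition 5.1 then gives $K_\Phi(z,\omega)=\hat f(z/\omega)$. By Lemma 2.1, $\Phi(\omega)=\omega^\alpha$, with $\alpha\in(0,1)$ determined by $f$. This proves (d).

The assertions about $\Pi_N$ and about almost sure convergence follow from Proposition 5.1, Lemma 4.1 and $\kappa_N\sim k_N$. The last assertion follows from (6.11) and Proposition 5.1, applied along subsequences on which $\Phi_N$ converges. □

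PROOF OF COROLLARY 3.3. We show that (3.1) implies (3.2). Since $1/|\mathcal V_N|\le S_N\le1$, condition (3.1) forces $S_N(1)\to0$ and $|\mathcal V_N|S_N(1)\to\infty$. As $g(\kappa)\ge1/(\kappa+2)$, we have $\kappa_N\to0$. Moreover,

$$\chi_1(\kappa_N)=\frac1{|\mathcal V_N|S_N(1)}+\frac1{g(\kappa_N)}\int_{(0,\infty)}\frac{\kappa_N\,\sigma^0_N(d\lambda)}{(\kappa_N+\lambda)^2}.$$

Except for two-dimensional tori, all the graphs listed satisfy $\sigma^0_N((0,\lambda])\le C\lambda^{3/2}$. This is immediate when there is a uniform spectral gap, and for tori it follows by counting Fourier modes. On the $N$-dimensional hypercube, the gap is $2/N$ and $\sigma^0_N([0,1/2])\le e^{-N/8}$. In these cases the integral is $O(\kappa_N^{1/2})$.

For two-dimensional tori, $\sigma^0_N((0,\lambda])\le C\lambda$, so the integral is bounded. Here $g(\kappa_N)\to\infty$, because $g$ dominates the corresponding function of $\mathbb Z^2$. Thus $\chi_1(\kappa_N)\to0$ in all cases, which is (3.2) by Lemma 4.1. □

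**7. A fixed infinite graph.** We use three known facts.

First, an infinite, connected, locally finite vertex-transitive graph has either volume growth of order $r^d$, for an integer $d\ge1$, or superpolynomial growth. In the first case $P_o(X_u=o)\asymp u^{-d/2}$ for $u\ge1$. In the second it decays faster than every power. See [18], Sections 5 and 14.

Second, amenable vertex-transitive graphs are unimodular [16]. This includes those of linear growth.

Third, for $0<\alpha<1$, the tail $\mathbb P(\tau_o>u)$ is regularly varying with index $-\alpha$ if and only if $F$ is regularly varying at $0$ with index $\alpha$. Indeed,

$$u^{-1}F(1/u)=\int_0^\infty(u+r)^{-2}\,\mathbb P(\tau_o>r)\,dr,$$

so this follows from Karamata's theorem for Stieltjes transforms and the monotone density theorem ([4], Theorems 1.7.4 and 1.7.2).

LEMMA 7.1. *As $\kappa\downarrow0$, $\chi_1(\kappa)$ stays bounded away from zero if the growth is linear. Otherwise $\chi_1(\kappa)^2\le\chi_2(\kappa)\le C/\log^2(1/\kappa)$.*

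PROOF. We have

$$\chi_1(\kappa)=\frac{\kappa}{g(\kappa)}\int_0^\infty ue^{-\kappa u}P_o(X_u=o)\,du.$$

This is of order one for $d=1$. It is $O(\kappa^{1/2})$ for $d\ge3$ and for superpolynomial growth, which suffices because $\chi_2\le\chi_1$.

For $d=2$, we have $\|P_o(X_u=\cdot)\|_3\le P_o(X_u=o)^{2/3}\le Cu^{-2/3}$. Hence $\|G_\kappa(o,\cdot)\|_3\le C\kappa^{-1/3}$ and $\chi_2(\kappa)\le Cg(\kappa)^{-2}$. Finally, $g(\kappa)\asymp\log(1/\kappa)$. □

PROOF OF THEOREM 3.4. Put $x(t):=g(k(1/t))/t$. By (4.8), $S^0(k(1/t))=F(x(t))$. If $k(1/t)$ stayed bounded away from zero as $t\to\infty$, the right side would tend to zero and the left side would not. Thus $k(1/t)\to0$. Since $S^0(0+)=0$, also $x(t)\to0$. For the landscapes $\tau/t_N$, with $t_N\to\infty$, we have

$$k_N=k(1/t_N),\qquad\Phi_N(\omega)=F(\omega x(t_N))/F(x(t_N)).$$

Assume (a). Then every such sequence ages, with the same function $f$. Linear growth is excluded by Proposition 6.1 and Lemma 7.1. Hence $\chi_1(k_N)\to0$. Proposition 5.1 and Lemma 2.1 show that every limit point of $\Phi_N$ is $\omega^\alpha$, for a single $\alpha\in(0,1)$. Since $x(t)$ is continuous and tends to zero, $F$ is regularly varying at $0$ with index $\alpha$. This proves (b).

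Assume (b), and take $t_N=2^N$. Then $\Phi_N(\omega)\to\omega^\alpha$. Moreover, $F(x)\le Cx^{\alpha/2}$ for all $x>0$. Since $g(k_N)\ge g(1)$ for large $N$, (4.8) gives $k_N\le C2^{-\alpha N/2}$. By Lemma 7.1, $\chi_2(k_N)=O(N^{-2})$, which is summable.

Proposition 5.1 shows that, almost surely, $R(2^Ns,2^Nt)\to A_\alpha(s/t)$ locally uniformly. Uniformity over $t\in[1,2]$ gives (c). Finally, (c) implies (a). □

## APPENDIX

**A.1. Inversion of the double transform.**

LEMMA A.1. *Let $C_N:(0,\infty)^2\to[0,1]$ be measurable and nonincreasing in the first variable. Suppose that*

$$C_N(s+u,t)\le C_N(s,t+u)+o(1)$$

*locally uniformly in $s,t,u>0$. Let $C$ be bounded and continuous, and suppose that $\hat C_N(z,\omega)\to\hat C(z,\omega)$ for all positive rationals $z\ne\omega$. Then $C_N\to C$ locally uniformly.*

PROOF. By uniqueness of Laplace transforms, $C$ is the only weak-$*$ limit point of $C_N$ in $L^\infty$. Hence the averages of $C_N$ over squares of a fixed side $r$ converge to those of $C$, locally uniformly in the position of the square.

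For small $r$, the hypotheses give

$$C_N(s',t')-o(1)\le C_N(s,t)\le C_N(s'',t'')+o(1)$$

whenever $(s',t')\in[s+2r,s+3r]\times[t-2r,t-r]$ and $(s'',t'')\in[s-3r,s-2r]\times[t+r,t+2r]$. Average over the two squares, let $N\to\infty$, and then let $r\downarrow0$. □
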